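\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\PD}{\Psi\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Embedding the Lie algebra of vector fields on $S^1$\\
into the Lie algebra of\\ pseudodifferential symbols on $S^1$}
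\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all embeddings of the Lie algebra $\Vect(S^1)$ of smooth vector
fields on the circle into the Lie algebra $\PD(S^1)$ of pseudodifferential
symbols, assuming neither continuity nor any bound on the order. Each embedding
is conjugate to the pull-back, by a covering of the circle, of a member of the
three-parameter family of Ovsienko and Roger. We find the universal deformation
of each embedding and compute the cohomology of $\Vect(S^1)$ with coefficients
in $\PD(S^1)$ in all degrees.
\end{abstract}

\section{Introduction}

The deformation theory of Lie algebra homomorphisms \cite{NR} is local: it
describes the homomorphisms close to a given one and says nothing about the
others. For the standard embedding of $\Vect(S^1)$ into $\PD(S^1)$, the local
problem was studied by Ovsienko and Roger \cite{OR}, following their work on the
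Poisson algebra \cite{ORP}. They found four infinitesimal deformations. Their
main theorem says that the parameters of a polynomial deformation are subject to
exactly one quartic equation, which reduces to the equation of a nodal cubic. An
explicit three-parameter family realizes all its solutions.

The purpose of this article is to solve the global problem. We prove that
\emph{every} injective Lie algebra homomorphism $\Vect(S^1)\to\PD(S^1)$ is
obtained from that family by a covering of the circle and a conjugation
(Theorem~\ref{Main}). The homomorphism need not belong to a deformation of the
standard one, and it is not assumed to be continuous, local, or of bounded order.
Up to automorphisms of $\PD(S^1)$, an embedding is determined by the number of
sheets of the covering and by a point of the cubic.

The same method gives the deformations of every embedding over an arbitrary
Artinian base (Theorem~\ref{Universal}). We also compute the second cohomology
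of $\Vect(S^1)$ with coefficients in $\PD(S^1)$, a problem left open at the end
of \cite[\S7]{OR}, together with all the higher groups (Theorem~\ref{Coh}). For
the standard embedding, the $q$-th group has dimension $4q$ for all $q\geq1$.

The closest global result known to us is due to Plaza Mart\'{\i}n and Tejero
Prieto \cite{PT}. They classify homomorphisms from the Witt algebra to
\emph{differential} operators in one variable, under the assumption that the
generator $L_0$ acts by an operator of order one. In our setting, proving that
the order is one is the main difficulty. The proof uses smooth vector fields in
an essential way, and the conclusion is false for the Witt algebra
(Remark~\ref{Exotic}).

The cohomological calculation of \cite{OR} has also been extended, in degree one,
to contact vector fields on supercircles; see \cite{ABO}.

\section{Definitions and notations}

Let $S^1=\bbR/2\pi\bbZ$. Functions and vector fields are smooth and
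complex-valued, and $\fg=\Vect(S^1)$. A homomorphism defined on real vector
fields extends uniquely to $\fg$, so nothing is lost by this convention. We write
$\partial$ for the unit vector field and $\cW\subset\fg$ for the Witt algebra of
vector fields with trigonometric polynomial coefficients. It is simple.

The algebra $\PD(S^1)$ consists of the series $F=\sum_{k\leq m}f_k(x)\xi^k$,
multiplied by the rule $\xi^kf=\sum_{j\geq0}\binom kjf^{(j)}\xi^{k-j}$. The
order of $F$ is the largest $k$ with $f_k\neq0$. One has
\begin{equation}\label{lead}
[a\xi^k+\cdots,\;b\xi^l+\cdots]=(k\,ab'-l\,a'b)\,\xi^{k+l-1}+\cdots .
\end{equation}
The same algebra on the circle $\bbR/2\pi N\bbZ$ is denoted by $\PD_N$. Thus
$\PD(S^1)=\PD_1\subset\PD_N$.

For an invertible symbol $S$, put $\Ad(S)F=SFS^{-1}$. A smooth covering $\varphi$
of one circle by another gives an injective algebra homomorphism $\varphi^*$,
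defined by $a\mapsto a\circ\varphi$ and $\xi\mapsto(1/\varphi')\,\xi$. The outer
derivations of Kravchenko and Khesin \cite{KK} integrate to the automorphisms
$$
\Phi_\nu(a\xi^k)=a\,(\xi+\nu)^k,\qquad
\Psi_\mu(a\xi^k)=\sum_{j\geq0}\binom\mu j a^{(j)}\xi^{k-j}.
$$
They are the formal conjugations by $e^{-\nu x}$ and $\xi^\mu$.

The action on densities of weight $\lambda$ is the embedding
$\pi_\lambda(f\partial)=f\xi+\lambda f'$, and $\pi_0$ is the standard embedding.
A direct expansion gives
\begin{equation}\label{sigma}
\Psi_{-\lambda}\pi_\lambda(f\partial)
=f\xi-\frac X2\,f''\xi^{-1}+\Big(\frac Y3+\frac X2\Big)f'''\xi^{-2}+\cdots,
\end{equation}
where $X=\lambda(\lambda-1)$ and $Y=\lambda(\lambda-1)(\lambda-\frac12)$. The
point $P(\lambda)=(X,Y)$ runs through the whole of the cubic
\begin{equation}\label{cubic}
\Gamma:\quad Y^2=X^3+\tfrac14X^2 .
\end{equation}
The parameterization is injective except that $P(0)=P(1)$ is the node $(0,0)$.
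Since $\pi_1=\Psi_1\pi_0$, the embedding (\ref{sigma}) depends only on
$P=P(\lambda)$.

\begin{defi}
We denote the embedding (\ref{sigma}) by $\sigma_P$ and put
$$
\pi_{P,\mu,\nu}=\Phi_\nu\Psi_\mu\sigma_P,\qquad P\in\Gamma,\quad\mu,\nu\in\bbC .
$$
\end{defi}

Up to conjugation, this is the family of \cite[\S8]{OR}. There $\Phi_\nu$ and
$\Psi_\mu$ are applied in the opposite order, which amounts to conjugating by
$(1+\nu\xi^{-1})^{-\mu}$.

\section{Statement of the problem}

We want to describe the Lie algebra homomorphisms $\pi:\fg\to\PD(S^1)$, where the
only requirement is linearity and preservation of the bracket. Two of them are
\emph{conjugate} if they differ by some $\Ad(S)$. We call $\pi$
\emph{degenerate} if there is a point $p\in S^1$ such that $\pi$ kills every
vector field vanishing near $p$. Such a homomorphism is not injective.

\begin{thm}\label{Main}
(i) Every homomorphism $\pi:\Vect(S^1)\to\PD(S^1)$ which is not degenerate, and
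in particular every embedding, has the form
\begin{equation}\label{form}
\pi=\Ad(S)\circ\varphi^*\circ\pi_{P,\mu,\nu},
\end{equation}
where $S\in\PD(S^1)$ is invertible and $\varphi:S^1\to S^1$ is a smooth covering.

(ii) Let $N=|\deg\varphi|$. Two embeddings (\ref{form}) are conjugate if and only
if they have the same $\varphi$, the same $P$, the same class of $\mu$ in
$\bbC/\bbZ$, and the same class of $\nu$ in $\bbC/\frac iN\bbZ$.

(iii) Two embeddings (\ref{form}) differ by an automorphism of the associative
$\bbC$-algebra $\PD(S^1)$ if and only if they have the same $N$ and the same $P$.
\end{thm}

Every map (\ref{form}) is clearly an embedding. The proof of the theorem occupies
Sections~\ref{Local}--\ref{Normal}.

\begin{rmk}\label{Exotic}
Nonzero degenerate homomorphisms exist, and we do not classify them. The symbols
$Q=e^{ix}\xi^{-1}$ and $\Pi=-iQ^{-1}\xi$ satisfy $[\Pi,Q]=1$. Hence
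$$
f\partial\longmapsto\sum_{n\geq0}\frac{f^{(n)}(0)}{n!}\,Q^n\,\Pi
$$
is a homomorphism, and it sends $\partial$ to a symbol of order two. It is
injective on real-analytic vector fields. So the analogue of Theorem~\ref{Main}
fails for analytic vector fields and for $\cW$.
\end{rmk}

\section{Structure of a homomorphism at a point}\label{Local}

In this section and the next one, $\theta$ is the coordinate on the circle
carrying the vector fields, and $x$ is the coordinate on the circle carrying the
symbols.

Let $\bbK=\bbC((y))((\xi^{-1}))$ be the skew field of symbols whose coefficients
are formal Laurent series. In $\bbK$, the order of a product is the sum of the
orders. Taking Taylor series of the coefficients at a point $x$ defines an
algebra homomorphism $\PD(S^1)\to\bbK$. Its composition with $\pi$ is denoted by
$\pi_x$. The set $U=\{x:\pi_x\neq0\}$ is open.

\subsection{Centralizers}

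The following lemma goes back to Schur \cite{S}.

\begin{lem}\label{Schur}
The centralizer $Z$ of an element $F\in\bbK\setminus\bbC$ is commutative. If
$\ord F\neq0$, then $Z=\bbC((z^{-1}))$ for some $z$ of positive order.
\end{lem}

\begin{proof}
Let $F=a\xi^m+\cdots$. After subtracting a constant, we may assume that $m\neq0$
or $a'\neq0$. If $b\xi^l+\cdots\in Z$ with $b\ne0$, then $mab'=la'b$ by
(\ref{lead}).

If $m=0$, this forces $l=0$. A commutator of two elements of $Z$ then lies in $Z$
and has negative order, so it vanishes.

If $m\neq0$, the equation determines $b$ up to a constant factor for each $l$.
The orders of the nonzero elements of $Z$ form a nonzero subgroup of $\bbZ$.
Choose $z\in Z$ whose order is its positive generator. Subtracting leading terms
repeatedly expands any element of $Z$ in powers of $z$.
\end{proof}

\subsection{The support}

For an open arc $I$, let $\fg_I$ be the algebra of vector fields with compact
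support in $I$. It is perfect. Indeed, if $\chi\in C_c^\infty(I)$ equals $1$ near
the support of $f$, then
$2f\partial=[\chi\partial,\theta f\partial]-[\chi\theta\partial,f\partial]$. We
recover points from these subalgebras, in the spirit of Shanks and Pursell
\cite{SP}.

\begin{lem}\label{Support}
For each $x\in U$ there is a unique point $\varphi(x)\in S^1$ such that $\pi_x$
kills all vector fields vanishing near $\varphi(x)$. The map $\varphi:U\to S^1$
is continuous.
\end{lem}

\begin{proof}
Let $I$ and $J$ be disjoint arcs with $\pi_x(\fg_I)\neq0$. Since $\fg_I$ is
perfect, $\pi_x(\fg_I)$ contains a non-scalar element. This element commutes with
$\pi_x(\fg_J)$, which is therefore commutative by Lemma~\ref{Schur}. Being
perfect, $\pi_x(\fg_J)$ is zero.

So there is at most one point $p$ such that $\pi_x(\fg_I)\neq0$ for all arcs
$I\ni p$. Partitions of unity show that such a point exists and has the required
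property, and that no other point has it. If $\varphi(x)\in I$, choose
$V\in\fg_I$ with $\pi_x(V)\neq0$. Then $\pi_{x_1}(V)\neq0$ for $x_1$ near $x$,
and so $\varphi(x_1)\in I$.
\end{proof}

\subsection{The order of a nonvanishing vector field}

By Lemma~\ref{Support}, $\pi_x$ is defined on germs of vector fields at
$\varphi(x)$. Call a germ \emph{regular} if it does not vanish at $\varphi(x)$.

\begin{lem}\label{Order}
Let $x\in U$ and let $V$ be a regular germ.

(i) $\pi_x(V)$ is nonzero, of order $m\geq1$.

(ii) If $V_1$ is regular and $[V,V_1]\in\bbC V_1$, then $\pi_x(V_1)$ also has
order $m$.

(iii) If $m=1$, the leading coefficient of $\pi_x(V)$ does not vanish at $y=0$.
\end{lem}

\begin{proof}
(i) The operator $\ad V$ is surjective on germs, so $\pi_x(V)=0$ would imply
$\pi_x=0$. Choose a germ of function $\tau$ with $V\tau=1$ and put
$E_s=\pi_x(e^{s\tau}V)$ for $s\in\bbC$. These elements are nonzero for the same
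reason, and $[E_s,E_t]=(t-s)E_{s+t}$. The relation $[E_0,E_1]=E_1$ and
(\ref{lead}) give $m\geq1$.

(ii) The germ $V_1$ is proportional to some $e^{s\tau}V$, so we must show that
$\beta(s)=\ord E_s-m$ vanishes. Fix $s\neq0$. Put $T_n=E_{ns}/s$ for $n\in\bbZ$,
$h=T_0$ and $T=T_1$. Then
$$
[T_n,T_k]=(k-n)T_{n+k},\qquad hT_n=T_n(h+n).
$$
For $n\neq0$, the Casimir element $T_{-n}T_n-h^2-nh$ commutes with $h$ and $T_n$,
which do not commute with each other. By Lemma~\ref{Schur} it is a scalar
(compare \cite{PT}). Thus $T_{-n}T_n$ has order $2m$, and
\begin{equation}\label{odd}
\beta(-ns)=-\beta(ns).
\end{equation}

Let $Z=\bbC((z^{-1}))$ be the centralizer of $h$. The map $\gamma(u)=T^{-1}uT$ is
an automorphism of $Z$ which preserves leading terms, and $\gamma(h)=h+1$. Write
$\gamma(z)=z(1+\varepsilon)$, with $\varepsilon\in Z$ of negative order. For
$u=\sum c_jz^j$ we have
$$
\gamma(u)-u=\sum c_jz^j\big((1+\varepsilon)^j-1\big).
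$$
This has order at most $\ord u+\ord\varepsilon$, with equality if $\ord u\neq0$.
Taking $u=h$ gives $\ord\varepsilon=-m$. Hence
$\ord(\gamma^k(u)-u)\leq\ord u-m$ for all $u\in Z$ and $k\in\bbZ$.

Now $T_n=T^nu_n$ with $u_n\in Z$, and $Z$ is commutative, so
$$
[T_n,T_k]=T^{n+k}\Big((\gamma^k(u_n)-u_n)u_k-(\gamma^n(u_k)-u_k)u_n\Big).
$$
It follows that $\beta((n+k)s)\leq\beta(ns)+\beta(ks)$ for $n\neq k$. The same
inequality for $-n,-k$, together with (\ref{odd}), shows that equality holds. The
pair $(2,-1)$ gives $\beta(2s)=2\beta(s)$, and the pairs $(n,1)$ then give
$\beta(ns)=n\beta(s)$ for all $n\geq1$.

Since $s$ was arbitrary, $\beta(s)=n\beta(s/n)$ is divisible by every positive
integer. Therefore $\beta(s)=0$.

(iii) Let $v,w_s\in\bbC[[y]]$ be the leading coefficients of $E_0$ and $E_s$. By
(ii) and (\ref{lead}), $vw_s'-v'w_s=sw_s$. If $v(0)=0$, the terms of lowest
degree in $y$ give $s\in v'(0)\bbZ$. This cannot hold for all $s\in\bbC$.
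\end{proof}

\section{The covering associated with an embedding}\label{Covering}

Let $\pi\neq0$ and let $m$ be the order of $\pi(\partial)$ in $\PD(S^1)$. By
Lemma~\ref{Order}, $m\geq1$, and for $x\in U$ all the elements
$\pi_x(e^{in\theta}\partial)$ have the same order as $\pi_x(\partial)$. Hence
every element of $\pi(\cW)$ has order at most $m$. Write
$$
\pi(\partial)=b\,\xi^m+\cdots,\qquad\pi(e^{-i\theta}\partial)=a\,\xi^m+\cdots.
$$
For $c\in\bbC$, the field $V_c=(1-ce^{-i\theta})\partial$ satisfies
$[V_c,e^{-i\theta}\partial]=-ie^{-i\theta}\partial$. It is regular at
$\varphi(x)$ unless $c=e^{i\varphi(x)}$. Lemma~\ref{Order} therefore gives
\begin{equation}\label{Vc}
\ord\pi_x(V_c)=\ord\pi_x(\partial)\qquad(x\in U,\ c\neq e^{i\varphi(x)}).
\end{equation}

\subsection{Homomorphisms of higher order}

\begin{pro}\label{Higher}
If $m\geq2$, then $\pi$ is degenerate.
\end{pro}

\begin{proof}
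Let $\Omega\subset U$ be the set of points at which $b$ is not flat, that is, has
a nonzero Taylor series. It is open and nonempty, and the zeros of $b$ in
$\Omega$ are isolated.

The symbol $[\pi(\partial),\pi(e^{-i\theta}\partial)]$ has order at most
$m<2m-1$, so $ba'=b'a$. At $x\in\Omega$ the Taylor series of $a$ and $b$ are both
nonzero. Hence they satisfy $b=ca$ for a constant $c$, and $c=e^{i\varphi(x)}$ by
(\ref{Vc}). Thus $e^{i\varphi}=b/a$ has zero derivative wherever $b\neq0$. By
continuity, $\varphi$ is locally constant on $\Omega$.

If $\Omega=S^1$, then $\varphi$ is constant and $\pi$ is degenerate. Suppose
instead that $\Omega$ has a component $J$ with an endpoint. We may take the left
endpoint to be $0$. Then $b$ is flat at $0$. We derive a contradiction in three
steps.

\emph{Step 1.} For $l\in\bbZ$, consider the operator $D_lw=m\,bw'-l\,b'w$ on
$C^\infty(J)$. If $D_lw=0$, then $w^mb^{-l}$ is constant on each interval where
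$b\neq0$. The constants $c_\pm$ on the two sides of a zero of $b$ agree. For
$l\leq0$ this follows from continuity. For $l>0$, both $w^m-c_+b^l$ and
$w^m-c_-b^l$ are flat at that zero, while $b^l$ is not. Therefore
\begin{equation}\label{power}
w^m=c\,b^l\quad\text{on }\{x\in J:b(x)\neq0\}
\end{equation}
with a single constant $c$, which is nonzero if $w\neq0$. In particular, a nonzero
solution does not vanish where $b\neq0$, so $\dim\ker D_l\leq1$.

\emph{Step 2.} Let $B_k\subset C^\infty(J)$ be the space of coefficients of
$\xi^k$ in those elements of $\pi(\cW)|_J$ whose order is at most $k$. Then
$B_k=0$ for $k>m$. Taking commutators with $\pi(\partial)$ shows that $D_k$ maps
$B_k$ to $B_{k+m-1}$. By Step 1 and descending induction, every $B_k$ is
finite-dimensional. But $\pi(\cW)|_J$ is infinite-dimensional, because $\cW$ is
simple. So there is a nonzero $w_0\in B_k$ for some $k<0$.

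Put $w_{j+1}=D_{k+j(m-1)}w_j$, and let $w_d$ be the last nonzero term of this
sequence. It satisfies (\ref{power}) with $c\neq0$ and
$$
l=k+d(m-1)<md .
$$
Moreover, $w_0$ extends smoothly to $S^1$. So $w_d$ is a homogeneous polynomial of
degree $d$ in $b,b',\dots,b^{(d)}$ with bounded coefficients.

\emph{Step 3.} For small $t>0$ put $\delta(t)=\max_{[0,t]}|b|$. This is positive
and tends to $0$ with $t$. The restriction of $b$ to $[0,t]$, extended by zero,
is smooth on $(-\infty,t]$. Apply on this half-line the Landau--Kolmogorov
inequality
$$
\|b^{(j)}\|_\infty\leq C_{j,n}\,\|b\|_\infty^{1-j/n}\,\|b^{(n)}\|_\infty^{j/n}
$$
with $n$ large. For every $\epsilon>0$ and $j\leq d$, we get
$\max_{[0,t]}|b^{(j)}|=O(\delta(t)^{1-\epsilon})$. Hence
$\sup_{(0,t]}|w_d|=O(\delta(t)^{d(1-\epsilon)})$. At a point where
$|b|=\delta(t)$, equation (\ref{power}) now gives
$$
|c|\,\delta(t)^l=O\big(\delta(t)^{md(1-\epsilon)}\big)\qquad(t\to0).
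$$
Since $l<md$, this is impossible for small $\epsilon$.
\end{proof}

\subsection{Homomorphisms of order one}

\begin{pro}\label{One}
If $m=1$, then $U=S^1$, the map $\varphi$ is a smooth covering, $b=1/\varphi'$
and $a=e^{-i\varphi}/\varphi'$.
\end{pro}

\begin{proof}
Let $x\in U$. By Lemma~\ref{Order}(iii) and (\ref{Vc}), we have $a(x)\neq0$,
$b(x)\neq0$, and $b(x)\neq c\,a(x)$ for all $c\neq e^{i\varphi(x)}$. Hence
$a=e^{-i\varphi}b$ on $U$, and $\varphi$ is smooth there.

The relation $[\partial,e^{-i\theta}\partial]=-ie^{-i\theta}\partial$ gives
$ba'-b'a=-ia$, that is, $b\varphi'=1$. So $b$ is real on $U$, and
$|a'|=|b'-i|\geq1$ there. By continuity, $a'\neq0$ on the closure of $U$, so $U$
is closed. Thus $U=S^1$, and the local diffeomorphism $\varphi$ is a covering.
\end{proof}

If $\varphi$ has $N$ sheets, it is the composition of a diffeomorphism
$\psi:S^1\to\bbR/2\pi N\bbZ$ with the projection onto $S^1$. We use $\psi^*$ to
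identify $\PD(S^1)$ with $\PD_N$. Then $\varphi^*$ becomes the inclusion
$\PD_1\subset\PD_N$, and we may write $x$ for both coordinates. A non-degenerate
$\pi$ becomes a homomorphism $\fg\to\PD_N$ with the following properties:
\begin{itemize}
\item[(A)] $\pi(V)$ vanishes at $x$ whenever $V$ vanishes near $x$; the elements
of $\pi(\cW)$ have order at most one; and the leading terms of $\pi(\partial)$
and $\pi(e^{-ix}\partial)$ are $\xi$ and $e^{-ix}\xi$.
\end{itemize}

\section{Homogeneous embeddings and the cubic curve}

From now on, $R$ is a finite-dimensional commutative local $\bbC$-algebra with
maximal ideal $\fm$; the case $R=\bbC$ is allowed. Let $\Gamma(R)$ be the set of
solutions of (\ref{cubic}) in $R$. The elimination in the next proof is that of
\cite[Theorem~7.1]{OR}. We repeat it because we need it over $R$.

\begin{pro}\label{Homog}
The homomorphisms $\fg\to\PD(S^1)\otimes R$ of the form
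\begin{equation}\label{homog}
f\partial\mapsto\sum_{k\geq0}a_kf^{(k)}\xi^{1-k},\qquad
a_k\in R,\quad a_0=1,\quad a_1=0,
\end{equation}
correspond bijectively to the points $(X,Y)=(-2a_2,\,3a_2+3a_3)$ of $\Gamma(R)$.
\end{pro}

\begin{proof}
Compare the coefficients of $f^{(k)}g^{(l)}\xi^{2-k-l}$ in the homomorphism
condition. It is equivalent to the equations
\begin{multline}\label{kl}
\Big[\binom{k+l-1}{k}-\binom{k+l-1}{l}\Big]a_{k+l-1}\\
=a_k\sum_{j\leq l}\binom{1-k}{l-j}a_j-a_l\sum_{j\leq k}\binom{1-l}{k-j}a_j
\qquad(0\leq k<l).
\end{multline}
For $k=2$ and $l\geq3$, the factor on the left is $(l+1)(l-2)/2\neq0$. So these
equations express $a_4,a_5,\dots$ as universal polynomials in $a_2,a_3$. The
cases $(k,l)=(2,3)$, $(2,4)$, $(2,5)$, $(3,4)$ read
\begin{align*}
2a_4&=-a_2-a_2^2-3a_3,\\
5a_5&=a_2(1+a_2-a_3)-6a_4,\\
9a_6&=a_2(-1-a_2+a_3-a_4)-10a_5,\\
5a_6&=a_3(5+3a_2-2a_3)+a_4(10+3a_2).
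\end{align*}
Eliminating $a_4,a_5,a_6$ gives $9a_3^2+18a_2a_3+8a_2^2+8a_2^3=0$, which is
(\ref{cubic}).

Conversely, substitute the universal polynomials into (\ref{kl}). The resulting
polynomials in $X,Y$ vanish at every complex point of $\Gamma$, because
(\ref{sigma}) is a homomorphism. Since $Y^2-X^3-X^2/4$ is irreducible, it divides
all of them. Hence they vanish on $\Gamma(R)$.
\end{proof}

This defines $\sigma_P$ and $\pi_{P,\mu,\nu}$ for $P\in\Gamma(R)$ and
$\mu,\nu\in R$.

\begin{rmk}
Let $c_1,c_2,c_3$ be the coefficients of $f'$, $f''\xi^{-1}$, $f'''\xi^{-2}$ in
$\pi_{P,\mu,0}(f\partial)$. Then $\mu=c_1$ and
$$
X=c_1^2-2c_2-c_1,\qquad
Y=c_1^3-3(c_1c_2-c_3)-\tfrac32(c_1^2-2c_2)+\tfrac12c_1 .
$$
So (\ref{cubic}) is the cubic form of the integrability condition of
\cite[\S7]{OR}. Its expansion contains the term $3c_1c_3$, which is misprinted as
$2c_1c_3$ in the quartic of the arXiv version of that paper.
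\end{rmk}

\section{The normal form}\label{Normal}

\subsection{Reduction to a homogeneous embedding}

We treat embeddings and their deformations together.

\begin{pro}\label{NF}
Let $\pi:\fg\to\PD_N\otimes R$ be a homomorphism. Assume either that $R=\bbC$ and
$\pi$ satisfies {\rm(A)}, or that
\begin{itemize}
\item[\rm(B)] $\pi\equiv\sigma_{P_0}\pmod\fm$ for some $P_0\in\Gamma$.
\end{itemize}
Then $\pi=\Ad(S)\circ\pi_{P,\mu,\nu}$ for some invertible $S$, some
$P\in\Gamma(R)$ and some $\mu,\nu\in R$. In case {\rm(B)} one can take
$S\equiv1$, $P\equiv P_0$ and $\mu\equiv\nu\equiv0$ modulo $\fm$.
\end{pro}

\begin{proof}
The locality property in (A) also holds in case (B). Indeed, if $x$ does not lie
over the arc $I$, the Taylor expansions of $\pi(\fg_I)$ at $x$ form a perfect
subalgebra of the nilpotent Lie algebra $\bbK\otimes\fm$, so they vanish. All the
transformations below preserve locality, and in case (B) they are trivial
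modulo $\fm$.

\emph{Step 1: the image of $\partial$.} We first make the coefficients of
$h=\pi(\partial)$ constant, using the fact that every periodic function is a
constant plus a derivative.

In case (A), conjugation by $e^{w(x)}$ subtracts $w'$ from the coefficient of
$\xi^0$. For $k\geq1$, conjugation by $1+w(x)\xi^{-k}$ subtracts $w'$ from the
coefficient of $\xi^{-k}$. Neither changes the terms of higher order, and the
infinite product of these factors converges in $\PD_N$.

In case (B), conjugation by $e^G$ with $G\in\PD_N\otimes\fm^j$ subtracts
$\partial_xG$ from $h$ modulo $\fm^{j+1}$. Finitely many such steps suffice.

Now $h=h(\xi)\in R((\xi^{-1}))$. Let $e^{-ix}v(\xi)$ be the Fourier component of
$\pi(e^{-ix}\partial)$ of frequency $-1$. The series $v$ is nonzero modulo $\fm$,
hence invertible. The equation $[h,e^{-ix}v]=-ie^{-ix}v$ gives
$h(\xi-i)-h(\xi)=-i$. A Laurent series in $\xi^{-1}$ invariant under a nonzero
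shift is constant, as one sees from its highest non-constant term. Therefore
$h=\xi+\nu$. After applying $\Phi_{-\nu}$, we have $\pi(\partial)=\xi$.

\emph{Step 2: constant coefficients.} Write
$\pi(f\partial)=\sum_kD_k(f)\xi^k$. The linear operators $D_k$ are local. By
Peetre's theorem \cite{P}, which requires no continuity, they are locally
differential operators. They commute with $d/dx$, because
$\pi(f'\partial)=[\xi,\pi(f\partial)]$. So they have constant coefficients.
Taking an $f$ with no vanishing Fourier coefficient shows that $D_k=0$ for all
large $k$. Since periodic functions have arbitrary jets, the same formula defines
a homomorphism from $\Vect(\bbR)$ to the symbols on $\bbR$. It sends $x\partial$
to $x\xi+u(\xi)$ for some $u\in R((\xi^{-1}))$.

In case (B), $u$ has coefficients in $\fm$. In case (A), $\ord u\leq0$. To see
this, note that for $k\geq2$ the operator $D_k$ kills all $e^{inx}$, so $D_k=0$.
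Also $D_1e^{sx}=\chi(s)e^{sx}$ for a polynomial $\chi$ with $\chi(0)=1$.
Formula (\ref{lead}) gives $\chi(s+t)=\chi(s)\chi(t)$, so $\chi=1$.

\emph{Step 3: the image of $x\partial$.} Write $u=\mu+\xi\,dw/d\xi$, where
$w\in R((\xi^{-1}))$ has no constant term. In case (A), $w$ has negative order,
and in case (B) it has coefficients in $\fm$. In both cases $e^w$ is defined, and
\begin{equation}\label{gauge}
\Ad(e^w)\Psi_\mu(x\xi)=x\xi+\mu+\xi\,\frac{dw}{d\xi}.
\end{equation}
Applying the inverse of this automorphism, we obtain $\pi(\partial)=\xi$ and
$\pi(x\partial)=x\xi$.

Now compare the two sides of $[x\xi,\pi(f\partial)]=\pi((xf'-f)\partial)$. A term
$f^{(j)}\xi^k$ of $\pi(f\partial)$ contributes $(xf^{(j+1)}-kf^{(j)})\xi^k$ on the
left and $(xf^{(j+1)}+(j-1)f^{(j)})\xi^k$ on the right. So only terms with
$k=1-j$ occur, and $\pi$ has the form (\ref{homog}). By Proposition~\ref{Homog},
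$\pi=\sigma_P$. Undoing the transformations and using
$\Phi_\nu\Ad(e^w)=\Ad(\Phi_\nu(e^w))\Phi_\nu$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{Proof}

Part (i) follows from Propositions~\ref{Higher}, \ref{One} and~\ref{NF}.

(ii) The covering $\varphi$ is recovered from $\pi$ by Lemma~\ref{Support}, and
it is unchanged by conjugation. So we may work in $\PD_N$. The automorphisms
$\Phi_\kappa$ with $\kappa\in\frac iN\bbZ$ and $\Psi_k$ with $k\in\bbZ$ are inner
there. This shows that the conditions are sufficient.

Conversely, let $\Ad(S)\pi_{P,\mu,\nu}=\pi_{P_1,\mu_1,\nu_1}$. Evaluating at
$\partial$ gives
\begin{equation}\label{S}
\partial_xS=(\nu-\nu_1)S .
\end{equation}
Hence $\nu-\nu_1\in\frac iN\bbZ$. We may therefore assume $\nu=\nu_1$, and then
$S$ has constant coefficients. Write $\Phi_{-\nu}(S)=c\,\xi^ke^w$ with
$\ord w<0$, so that $\Ad(e^w)\Psi_{\mu+k}\sigma_P=\Psi_{\mu_1}\sigma_{P_1}$.
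Both sides extend to $\Vect(\bbR)$. Evaluating at $x\partial$ and using
(\ref{gauge}), we get $\mu_1=\mu+k$ and $w=0$. Then $\sigma_P=\sigma_{P_1}$, so
$P=P_1$.

(iii) Every embedding is carried to $\pi_\lambda:\fg\to\PD_N$, where
$P(\lambda)=P$, by an algebra isomorphism $\PD(S^1)\to\PD_N$. This proves
sufficiency.

For necessity, note that the set of eigenvalues of $\ad\pi(\partial)$ is
$\frac iN\bbZ$, which determines $N$. Put $\ell_n=-i\pi(e^{inx}\partial)$. For
$\pi_\lambda$ one has $\ell_n=e^{inx}(\ell_0+n\lambda)$, and hence
$$
\ell_{-1}\ell_1=\ell_0^2+\ell_0-X,\qquad
\ell_{-1}^2\ell_2=\ell_0^3+3\ell_0^2+(2-3X)\ell_0+2Y-3X .
$$
These identities are preserved by algebra isomorphisms, and they determine $X$
and $Y$. \qed

\section{The universal deformation}

A \emph{deformation} of $\pi$ over $R$ is a homomorphism
$\fg\to\PD(S^1)\otimes R$ congruent to $\pi$ modulo $\fm$. Two deformations are
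\emph{equivalent} if they are conjugate by some $S\equiv1\pmod\fm$. By
Theorem~\ref{Main}, it is enough to consider $\pi=\varphi^*\sigma_{P_0}$.

\begin{thm}\label{Universal}
Every deformation of $\varphi^*\sigma_{P_0}$ over $R$ is equivalent to
$\varphi^*\pi_{P,\mu,\nu}$ for a unique triple with $\mu,\nu\in\fm$,
$P\in\Gamma(R)$ and $P\equiv P_0\pmod\fm$. In particular, the base of the
universal deformation of the standard embedding is
$$
\bbC[[X,Y,\mu,\nu]]\big/\big(Y^2-X^3-\tfrac14X^2\big).
$$
\end{thm}

\begin{proof}
Existence is case (B) of Proposition~\ref{NF}. For uniqueness, suppose that
$\Ad(S)\pi_{P,\mu,\nu}=\pi_{P_1,\mu_1,\nu_1}$ with $S\equiv1$. Average (\ref{S})
over the circle. The mean of $S$ is invertible, so $\nu=\nu_1$, and $S$ has
constant coefficients. Thus $\Phi_{-\nu}(S)=e^w$ with $w\in\fm((\xi^{-1}))$.
Evaluating at $x\partial$ as in Section~\ref{Proof} gives
$\mu_1=\mu+\xi\,dw/d\xi$. Hence $\mu=\mu_1$, the element $S$ is a scalar, and
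$P=P_1$.
\end{proof}

Since the conjugating element is unique up to a scalar, the theorem passes to the
limit and also classifies formal deformations over $\bbC[[t]]$.

\begin{cor}
The first-order deformation of the standard embedding given by
$(X,Y,\mu,\nu)=t\,(X_1,Y_1,\mu_1,\nu_1)$ extends to second order if and only if
$Y_1=\pm X_1/2$. In that case it is tangent to a family of embeddings depending
polynomially on $t$.
\end{cor}

\begin{proof}
The coefficient of $t^2$ in (\ref{cubic}) gives $Y_1^2=X_1^2/4$. If $Y_1=X_1/2$,
take $\pi_{P(\lambda),t\mu_1,t\nu_1}$ with $\lambda=1+tX_1$. If $Y_1=-X_1/2$,
take $\lambda=-tX_1$.
\end{proof}

\section{Cohomology of $\Vect(S^1)$ with coefficients in $\PD(S^1)$}

An embedding makes $\PD(S^1)$ a $\fg$-module. In this section we use continuous
cochains, meaning that the coefficient of each $\xi^k$ is continuous. By the
Baire theorem, such a cochain takes values of bounded order.

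\begin{thm}\label{Coh}
Let $\pi$ be an embedding with invariant $P\in\Gamma$. Then
$$
\sum_{q\geq0}\dim\rH^q(\Vect(S^1);\PD(S^1))\,t^q=
\begin{cases}
\dfrac{(1+t)^2}{(1-t)^2}&\text{if }P=(0,0),\\[10pt]
\dfrac{(1+t)^2}{1-t}&\text{otherwise.}
\end{cases}
$$
Thus for the standard embedding $\dim\rH^q=4q$ for all $q\geq1$; in particular,
$\rH^2$ is eight-dimensional. Away from the node, $\dim\rH^1=3$ and
$\dim\rH^q=4$ for all $q\geq2$.
\end{thm}

We reduce the problem to the cohomology of the algebra $L_1$, spanned by the
fields $e_n=x^{n+1}\partial$ with $n\geq1$, with coefficients in a tensor module.
Problems of the latter kind were solved by Feigin and Fuchs \cite{FF1}. We follow
the method of singular vectors; see \cite{M}.

\subsection{Results used in the computation}

The field $e_n$ has weight $n$. Put $h_q^\pm=(3q^2\pm q)/2$, and let $\cF_w$ be
the module of densities $a(x)dx^w$ on $S^1$. We use four published results.

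\medskip\noindent
(1) \emph{Goncharova's theorem} \cite{F}. The part of weight $w$ of
$\rH^q(L_1;\bbC)$ is one-dimensional if $w=h_q^\pm$, and zero otherwise.

\medskip\noindent
(2) \emph{Cohomology with coefficients in densities} \cite[Theorem~2.4.12]{F}.
The algebra $\rH^*(\fg;\cF_0)$ is $B=\Lambda(\theta_0,\theta_1)\otimes\bbC[\omega]$.
Here $\theta_0(f\partial)=f$, $\theta_1(f\partial)=f'$, and $\omega$ is the
Gelfand--Fuchs $2$-cocycle. If $w=h_q^\pm$, then $\rH^*(\fg;\cF_w)$ is a free
$B$-module with one generator, of degree $q$. For all other $w$ it is zero.

\medskip\noindent
(3) \emph{The resolution of Rocha-Caridi--Wallach and Feigin--Fuchs}
\cite{RW,FF2}. Identify $e_n$ with the Virasoro generator $L_{-n}$. Let
$S_{r,s}=e_1^{rs}+\cdots\in U(L_1)$ give the singular vector of level $rs$ in the
Verma module with central charge $0$ and highest weight
$h_{r,s}=((3r-2s)^2-1)/24$. The trivial $L_1$-module has a graded free resolution
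with one generator of weight $0$ in degree $0$, and two generators of weights
$h_q^\pm$ in each degree $q\geq1$. The four entries of the differential between
degrees $q+1$ and $q\geq1$ are nonzero multiples of
\begin{equation}\label{entries}
S_{1,3q+1},\qquad S_{1,3q+2},\qquad S_{2q+1,1},\qquad S_{2q+1,2}.
\end{equation}
They link, respectively, the pairs of weights $(h_q^-,h_{q+1}^-)$,
$(h_q^+,h_{q+1}^+)$, $(h_q^+,h_{q+1}^-)$ and $(h_q^-,h_{q+1}^+)$. In each case
the first weight is $h_{r,s}$.

\medskip\noindent
(4) \emph{The Feigin--Fuchs product formula}; see \cite[formula~(28)]{K}. Suppose
that $e_nv_j=(j+n\Delta_1-\Delta_2)v_{j+n}$, and let $h=h_{r,s}$. Then
$S_{r,s}v_h=p_{r,s}v_{h+rs}$, where
$$
p_{r,s}^2=\prod_{\alpha,\beta}Q(3\alpha-2\beta),
$$
$$
Q(\tau)=(\Delta_1-\Delta_2)^2-\frac{\tau^2}3(\Delta_1+\Delta_2)
+\frac{\tau^2(\tau^2-1)}{36}.
$$
The index $\alpha$ runs from $\frac{1-r}2$ to $\frac{r-1}2$ and $\beta$ from
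$\frac{1-s}2$ to $\frac{s-1}2$, in steps of one. This is the formula of \cite{K}
for the values $t=3/2$, $\lambda=-\Delta_1$, $\mu=h+\Delta_1-\Delta_2$ of the
parameters used there.

\subsection{Reduction to $L_1$}

The isomorphisms used in Section~\ref{Proof} preserve continuous cochains. So we
may assume that $\pi=\pi_\lambda$, with values in
$$
\PD_N=\bigoplus_{j=0}^{N-1}e^{ijx/N}\,\PD_1 .
$$
Integrating Cartan's homotopy formula for $\partial$ shows that translations act
trivially on cohomology. Translation by $2\pi$ acts on cochains with values in
the $j$-th summand as the scalar $e^{2\pi ij/N}$. Hence only $j=0$ contributes,
and we may take $N=1$.

Let $K^q$ be the space of alternating cochains
$$
(f_1\partial,\dots,f_q\partial)\mapsto
\sum_{j_1,\dots,j_q\geq2}c_{j_1\dots j_q}\,f_1^{(j_1)}\cdots f_q^{(j_q)}\,\xi^{-w},
\qquad w=\sum_i(j_i-1),
$$
with constant coefficients $c_{j_1\dots j_q}$; in particular $K^0=\bbC$. These
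formulas make sense on $\bbR$. Among the differential cochains with constant
coefficients, they are exactly those which vanish on $\partial$ and $x\partial$
and are invariant under these two fields. Hence $K$ is a subcomplex of
$\rC^*(\fg;\PD(S^1))$.

Restrict the arguments to $L_1$ and evaluate the coefficients at $x=0$. This
identifies $K$ with the complex of weight-preserving cochains of $L_1$ with
values in the span of the symbols $\xi^{-j}$, $j\geq0$, where $\xi^{-j}$ has
weight $j$. The action is $e_n\cdot1=0$ and, for $j\geq1$,
\begin{align*}
e_n\cdot\xi^{-j}&=\big[x^{n+1}\xi+\lambda(n+1)x^n,\ \xi^{-j}\big]\Big|_{x=0}\\
&=(-1)^n\frac{(j+n-1)!}{(j-1)!}\,\big(j+n-\lambda(n+1)\big)\,\xi^{-j-n}.
\end{align*}
In the basis $v_j=(-1)^j(j-1)!\,\xi^{-j}$ this reads
\begin{equation}\label{module}
e_nv_j=\big(j+n(1-\lambda)-\lambda\big)v_{j+n},\qquad j\geq1 .
\end{equation}

\begin{lem}\label{Reduction}
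$\rH^*(\fg;\PD(S^1))\cong B\otimes\rH^*(K)$.
\end{lem}

\begin{proof}
Left multiplication $\cF_0\otimes\PD(S^1)\to\PD(S^1)$ is $\fg$-equivariant. So
the cup product defines a chain map $B\otimes K\to\rC^*(\fg;\PD(S^1))$, where $B$
has zero differential. Filter both sides by the order in $\xi$. In each degree
the filtrations are exhaustive and complete, so it suffices to prove that the
graded maps
$$
B\otimes\rC^*(L_1;\bbC)_w\longrightarrow\rC^*(\fg;\cF_w)
$$
induce isomorphisms in cohomology. By (1) and (2), we need only check that a
nontrivial $q$-cocycle $c$ of $L_1$ of weight $w=h_q^\pm$ gives a nontrivial
cocycle of $\fg$.

Put $\zeta=e^{ix}-1$. The fields $\zeta^{n+1}d/d\zeta$, $n\geq1$, span a copy of
$L_1$ inside $\fg$. Restriction to this copy, followed by evaluation at $x=0$, is
a chain map $\rC^*(\fg;\cF_w)\to\rC^*(L_1;\bbC)$. It sends our cocycle to the
transform of $c$ under the change of coordinate $x\mapsto\zeta$. This transform
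is a nonzero multiple of $c$ plus components of lower weight, so it is not exact.
\end{proof}

\subsection{Proof of Theorem \ref{Coh}}

We have $\rH^0(K)=\bbC$. By (3), the higher cohomology of $K$ is that of a complex
$$
0\longrightarrow\bbC^2\stackrel{d_1}{\longrightarrow}\bbC^2
\stackrel{d_2}{\longrightarrow}\bbC^2\longrightarrow\cdots
$$
starting in degree one. The entries of $d_q$ are nonzero multiples of the numbers
$p_{r,s}$ for the four pairs $(r,s)$ in (\ref{entries}), computed in the module
(\ref{module}). There $\Delta_1=1-\lambda$ and $\Delta_2=\lambda$, so
$$
Q(\tau)=4X+\frac{(\tau^2-4)(\tau^2-9)}{36}.
$$

Suppose that $X=0$. Each of the four products contains the factor $Q(2)$ or
$Q(3)$. Indeed, for $(1,s)$ with $s\geq4$, the argument $\tau$ takes the values
$1-s,3-s,\dots,s-1$. For $(2q+1,1)$ it takes the value $3$, and for $(2q+1,2)$
the value $2$. Thus all $d_q$ vanish, and the Poincar\'e series of $\rH^*(K)$ is
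$1+2t+2t^2+\cdots=(1+t)/(1-t)$.

Suppose that $X\neq0$. If $p_{1,3q+1}$ and $p_{1,3q+2}$ both vanished, then $Q$
would have integer roots $\tau_1,\tau_2$ of opposite parity. As a polynomial in
$\tau^2$, it would have two distinct roots with sum $\tau_1^2+\tau_2^2=13$. This
forces $\{\tau_1^2,\tau_2^2\}=\{4,9\}$ and $X=0$, a contradiction. So every $d_q$
is nonzero. Since $d_{q+1}d_q=0$, every $d_q$ has rank one, and the Poincar\'e
series of $\rH^*(K)$ is $1+t$.

The Poincar\'e series of $B$ is $(1+t)^2/(1-t^2)=(1+t)/(1-t)$.
Lemma~\ref{Reduction} completes the proof. \qed

\begin{rmk}
In degree one, the dimensions $4$ and $3$ are those of the Zariski tangent spaces
to $\Gamma\times\bbC^2$ at the node and at a smooth point, in agreement with
Theorem~\ref{Universal}. For the standard embedding, Theorem~\ref{Coh} says that
the spectral sequence of \cite[\S6]{OR} degenerates at its first term in all
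degrees.
\end{rmk}

\end{document}
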